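# Black hole rigidity in effective field theory needs no genericity and is exact for analytic families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollands, Ishibashi and Reall proved that a stationary rotating black hole in a higher derivative theory of vacuum gravity is axisymmetric, with a Killing horizon, up to any finite order in the UV length $\ell$. They assumed an analytic family of solutions whose member at $\ell=0$ is non-degenerate and generic. We remove both the genericity assumption and the error term: in any dimension $d\ge4$, every member of the family has exact Killing fields, even when $\ell$ is not small. For families that are only smooth, we prove rigidity to all orders throughout the exterior, provided the solution at $\ell=0$ is analytic and has timelike isometry orbits, as the Kerr and Myers–Perry solutions do. Finally, we prove that axisymmetry persists in analytic families that start from a degenerate rotating black hole.

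## 1 Introduction

The stationary Killing vector field (KVF) $t^a$ of a black hole is tangent to the event horizon $\mathcal H$, but need not be normal to it. In Einstein gravity, the rigidity theorem supplies a KVF $\chi^a$ that is normal to $\mathcal H$, and commuting KVFs $\psi_j^a$ with $2\pi$-periodic flows, such that

$$t^a=\chi^a+\sum_{j=1}^N\Omega_j\psi_j^a .\tag{1}$$

For analytic spacetimes this goes back to Hawking [2] in $d=4$ (see also [3]) and to [4,5] in higher dimensions. Degenerate horizons are treated in [6]. In $d=4$, analyticity was removed near the horizon and near Kerr in [7], and recent preprints [8,9] remove it without a smallness assumption.

Hollands, Ishibashi and Reall [1] extended the theorem to effective field theories (EFTs), in which higher derivative terms come with powers of a length $\ell$. Their main result (thm. 3 of [1]) gives, for each $n$, vector fields that obey (1) and satisfy Killing's equation up to $O(\ell^{n+2})$. It requires a family of solutions that is jointly analytic in $(\ell,x)$, non-degenerate at $\ell=0$, and *generic*. Genericity means that at $\ell=0$ the projected flow of $t^a$ is dense in the isometry group of a horizon cross section. In $d\ge5$ this excludes Myers–Perry black holes with a single spin, with equal spins, or with rationally related angular velocities. The convergence of the construction and the need for these three hypotheses were left open in [1].

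Related results assume an extra symmetry at the outset. This is the case for circularity [10], for the zeroth law [11], and for the recent comparison of metric and propagation horizons in a scalar-tensor theory [12].

We prove four results.

- **No genericity (thm. 1).** Rigidity holds at the horizon to all orders, for every smooth family that is non-degenerate at $\ell=0$.
- **Exact rigidity (thm. 2, the main result).** If the family is analytic on an interval of $\ell$, then (1) holds with exact KVFs on the whole interval.
- **Smooth corrections (thm. 3).** Rigidity holds to all orders on the whole exterior if just the $\ell=0$ solution is analytic and its isometry orbits are timelike there.
- **Degenerate horizons (thm. 4).** For analytic families, exact axisymmetry persists from any rotating solution that satisfies (1), whether or not it is degenerate.

In [1], the horizon cross section is adjusted at each order, and genericity is used to control this adjustment. We fix the cross section beforehand, by the divergence condition that defines the preferred cuts of an isolated horizon [13]. We also replace the entropy current [14,15] by an integral estimate derived from Noether's identity. Convergence is then obtained without estimating any series, because Killing transport [16] turns the question into one about the rank of a matrix depending analytically on $\ell$.

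Sec. 2 contains the assumptions and basic identities. Thms. 1–4 are proved in secs. 3–6, and two appendices hold technical material. Conventions follow [17].

## 2 Setup

### 2.1 Standing assumptions

The action and field equation are

$$I[g]=\int(R+\ell L)\sqrt{-g}\,d^dx,\qquad G_{ab}=\ell H_{ab}.\tag{2}$$

Here $L$ is a finite sum of complete contractions of $g^{ab}$, the volume form $\epsilon$, and covariant derivatives of the Riemann tensor, with coefficients smooth in $\ell$. The tensor $H^{ab}$ is the Euler–Lagrange derivative of $L$. This includes the theories of [1] and allows parity odd terms. The parameter $\ell$ ranges over an open interval $P\ni0$, and we assume the following.

1. Each $g_{ab}(\ell)$ is an asymptotically flat solution on an oriented manifold $\mathcal M$ of dimension $d\ge4$, with stationary KVF $t^a(\ell)$. The domain of outer communication $\mathcal D$ and the smooth future horizon $\mathcal H$ are independent of $\ell$. The manifold with boundary $\mathcal E=\mathcal D\cup\mathcal H$ is connected and simply connected. The flow of $t^a$ on $\mathcal E$ is complete, free and proper. Its orbit space is the union of a compact set and an asymptotically flat end, in which $g(t,t)\to-1$.
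2. $g_{ab}$ and $t^a$ are jointly smooth in $(\ell,x)$.
3. For each $\ell$ there is a *cut* $\mathcal C$. This is a compact connected spacelike cross section of $\mathcal H$ which every orbit of $t^a$ in $\mathcal H$ crosses once, transversally and towards the future.
4. The horizon is non-degenerate at $\ell=0$, as defined in sec. 2.2.

These are assumptions 1–3 of [1], with the asymptotic and causal conditions written out in the form in which we use them. See [18,19] for the product structure and [20] for simple connectivity. A cut for one value of $\ell$ is also a cut for nearby values. We call the family *analytic* if $\mathcal M$ and $\mathcal H$ are analytic and $g_{ab},t^a$ are jointly analytic on $P\times\mathcal M$.

We write $F^{(n)}$ for the coefficient of $\ell^n$ in the Taylor series of $F$, and $\bar F=F^{(0)}$. Then $F=O(\ell^n)$ means that $F^{(j)}=0$ for $j<n$, and $F=O(\ell^\infty)$ means that all coefficients vanish. A tensor is *flat* on $\mathcal H$ if it vanishes there with all its derivatives.

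### 2.2 Gaussian null coordinates (GNCs)

A cut defines a function $v$ on $\mathcal H$ by $v|_{\mathcal C}=0$ and $\mathcal L_tv=1$. In the associated GNCs [4],

$$g=2dv\,(dr-r\alpha\,dv-r\beta_Adx^A)+\gamma_{AB}dx^Adx^B,\qquad t=k+s,\tag{3}$$

where $k=\partial_v$ and $s=s^A(x)\partial_A$. The horizon is $r=0$, and $r>0$ in $\mathcal D$. On $\mathcal H$ we have $\nabla_kk=\alpha k$. Stationarity says that $\partial_v=-\mathcal L_s$ on $\alpha,\beta,\gamma$ and their derivatives.

We put $\alpha_{[m]}=\partial_r^m\alpha|_{r=0}$, and likewise for $\beta,\gamma$, and we drop the label $[0]$ in equations on $\mathcal H$. Let $K_{AB}=\frac12\partial_v\gamma_{AB}$, let $\theta$ be its trace, and let $D_A$ be the connection of $\gamma$. Stationarity gives $\theta=-D_As^A$. For any metric of the form (3), on $\mathcal H$,

$$R_{vv}=-\partial_v\theta+\alpha\theta-|K|^2,\tag{4}$$

$$R_{vA}=\tfrac12(\partial_v+\theta)\beta_A-D_A(\alpha+\theta)+D^BK_{AB}.\tag{5}$$

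Functions on $\mathcal C$ are integrated with the area element of $\gamma$. Let $\kappa(\ell)$ be the mean of $\alpha$ over $\mathcal C$. Assumption 4 is $\bar\kappa>0$.

We take two facts about Einstein gravity from sec. 2 of [4]. First, $\bar K=0$, so $S:=\bar s$ is a KVF of $(\mathcal C,\bar\gamma)$. Second, if $\bar\kappa>0$, there is a cut for which $\bar\alpha=\bar\kappa$ everywhere on $\mathcal H$. Since the flow $\phi_\sigma$ of $S$ is isometric, for every $c>0$

$$c\pm\mathcal L_S\ \text{ is invertible on smooth tensor fields on }\mathcal C,\tag{6}$$

with inverse $\int_0^\infty e^{-c\sigma}\phi_{\mp\sigma}^*\,d\sigma$.

We also need the Kruskal extension [21]. Suppose that the coefficients in (3) are independent of $v$, and that $\alpha=\kappa+ra$ with $\kappa>0$ constant. In the coordinates $V=e^{\kappa v}$, $U=r/(\kappa V)$,

$$g=2dV(dU-U^2a\,dV-U\beta_Adx^A)+\gamma_{AB}dx^Adx^B,\qquad k=\kappa(V\partial_V-U\partial_U).\tag{7}$$

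The coefficients are evaluated at $r=\kappa UV$, so this metric is regular at $U=V=0$.

### 2.3 Noether's identity

For any covariant Lagrangian there are local covariant forms $\Theta$ and $Q_X$ such that, for all metrics and all vector fields $X$ [22],

$$\delta(L\epsilon)=H^{ab}\delta g_{ab}\,\epsilon+d\Theta(g;\delta g),\qquad \Theta(g;\mathcal L_Xg)-X\cdot L\epsilon+2(HX)\cdot\epsilon=dQ_X .$$

Here $(HX)^a=H^{ab}X_b$, and a dot denotes contraction with the first index of a form. Orient $\mathcal C$ by $\epsilon(\partial_r,k,\dots)$ and define

$$\Phi(g;p)=\int_{\mathcal C}k\cdot\Theta(g;p)=\int_{\mathcal C}t\cdot\Theta(g;p).$$

Let $X$ be tangent to $\mathcal H$, and let $g$ and $X$ be both invariant under $t$, or both invariant under $k$. Integrate the second identity over the part $0\le v\le1$ of $\mathcal H$. The form $X\cdot L\epsilon$ pulls back to zero, and the two boundary terms cancel by invariance. We obtain

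$$\Phi(g;\mathcal L_Xg)=-2\int_{\mathcal C}H_{ab}k^aX^b .\tag{8}$$

No field equation has been used.

## 3 Rigidity at the horizon

In this section we assume 1–4. Rotating and non-rotating horizons are treated together. We start by choosing the cut.

**Lemma 1.** There is a cut, depending smoothly on $\ell$ near $0$, for which $\bar\alpha=\bar\kappa$ and $D^A\beta_A=O(\ell^\infty)$ on $\mathcal H$.

*Proof.* Start from a cut with $\bar\alpha=\bar\kappa$. Then (5) gives $\mathcal L_S\bar\beta=0$. Extend a function $\varphi$ on $\mathcal C$ to a $t$-invariant function on $\mathcal H$. The function $\tilde v=v+\varphi$ defines a new cut, with $\tilde k=fk$ and $f=(1-\mathcal L_s\varphi)^{-1}$, as long as $f>0$.

At $\ell=0$ we have $\nabla_Xk=\omega(X)k$ for $X$ tangent to $\mathcal H$, where $\omega=\bar\kappa\,dv+\frac12\bar\beta$. The change of cut replaces $\omega$ by $\omega+d\log f$. Identify the two cuts along the null generators, which is an isometry. Then, to first order in $\varphi$,

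$$\tilde\beta=\bar\beta-2\,d(\bar\kappa-\mathcal L_S)\varphi .\tag{9}$$

If $\mathcal L_S\varphi=0$, then $f=1$, the formula is exact, and $\bar\alpha$ is unchanged. The mean-zero solution of $2\bar\kappa\bar\Delta\varphi=\bar D^A\bar\beta_A$ is $S$-invariant, because $\bar\gamma$ and $\bar\beta$ are. Using it, we arrange $\bar D^A\bar\beta_A=0$.

Now suppose that $D^A\beta_A=\ell^jw+O(\ell^{j+1})$ with $j\ge1$. The function $w$ has mean zero with respect to $\bar\gamma$. By (9), a further change by $\ell^j\varphi_j$ replaces $w$ with $w-2\bar\Delta(\bar\kappa-\mathcal L_S)\varphi_j$. By (6) we can make this vanish. Borel's lemma gives a smooth family of cuts with the resulting Taylor series. ∎

This cut is kept for the rest of the section.

**Inductive hypothesis $(\mathrm I_n)$.** On $\mathcal H$, for all $m\ge0$,

$$\partial_v\alpha_{[m]},\ \ \partial_v\beta_{[m]},\ \ \partial_v\gamma_{[m]},\ \ \alpha-\kappa\ \ \text{ are }O(\ell^n).$$

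### 3.1 Induction start

The statement $(\mathrm I_0)$ is empty. The next lemma, which follows [4,5], reduces each step to the data on $\mathcal H$.

**Lemma 2.** Let $n\ge0$. If $(\mathrm I_n)$ holds, and $K$, $\partial_v\beta$ and $\alpha-\kappa$ are $O(\ell^{n+1})$ on $\mathcal H$, then $(\mathrm I_{n+1})$ holds.

*Proof.* The components $H_{\mu\nu}$ depend on $v$ only through the metric. So $(\mathrm I_n)$ and (2) give $\partial_v\partial_r^mR_{\mu\nu}=O(\ell^{n+1})$ on $\mathcal H$ for all $m$.

Suppose that the $v$-derivatives of $\alpha_{[j]},\beta_{[j]},\gamma_{[j]}$ are $O(\ell^{n+1})$ for $j\le m$. This is true for $m=0$. Put $Y=\partial_v\gamma_{[m+1]}$, which is $O(\ell^n)$. The $v$-derivative of (A1) reads $(\partial_v+(m+1)\alpha)Y=O(\ell^{n+1})$. Hence $((m+1)\bar\kappa-\mathcal L_S)Y^{(n)}=0$, and $Y^{(n)}=0$ by (6). The $v$-derivatives of (A2) and (A3) now show that $\partial_v\alpha_{[m+1]}$ and $\partial_v\beta_{[m+1]}$ are $O(\ell^{n+1})$. ∎

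We have $\bar K=0$, $\bar\alpha=\bar\kappa$ and, by (5), $\partial_v\bar\beta=0$. So $(\mathrm I_1)$ holds.

### 3.2 Induction step $n\to n+1$ $(n\ge1)$

**Lemma 3.** If $(\mathrm I_n)$ holds, then $H_{vv}$ and $H_{vA}$ are $O(\ell^n)$ on $\mathcal H$, and

$$\int_{\mathcal C}H_{vv}=O(\ell^{2n}).\tag{10}$$

*Proof.* Define a comparison metric $\hat g$ of the form (3), with the $v$-independent coefficients

$$\hat\alpha=\alpha(0,r,x)-\alpha(0,0,x)+\kappa,\qquad\hat\beta=\beta(0,r,x),\qquad\hat\gamma=\gamma(0,r,x).$$

It need not solve (2) or be invariant under $t$. Since $\hat g$ extends as in (7), its Euler–Lagrange tensor $\hat H_{ab}$ is smooth at $U=V=0$. On $U=0$, the components $\hat H_{vv}=\kappa^2V^2\hat H_{VV}$ and $\hat H_{vA}=\kappa V\hat H_{VA}$ are independent of $V>0$ and tend to zero with $V$. Therefore

$$\hat H_{vv}=\hat H_{vA}=0\quad\text{on }\mathcal H.\tag{11}$$

Let $J$ be the collection of tensor fields $\partial_v^i(\alpha_{[m]},\beta_{[m]},\gamma_{[m]})$ on $\mathcal C$, for $i,m\ge0$. Let $\hat J$ be the same collection for $\hat g$. By $(\mathrm I_n)$ and $\partial_vJ=-\mathcal L_sJ$,

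$$J-\hat J=O(\ell^n),\qquad\mathcal L_sJ=O(\ell^n),\qquad\mathcal L_s\hat J=O(\ell^n).\tag{12}$$

The first estimate and (11) give the pointwise claim.

For metrics and variations of the form (3), $\Phi$ is a local functional $\Phi(J;\delta J)$. It is smooth in its first argument, linear in its second, and invariant under flows on $\mathcal C$. Apply (8) to the $t$-invariant pair $(g,k)$ and to the $k$-invariant pair $(\hat g,s)$. Using (11), we find

$$\Phi(J;\mathcal L_sJ)=2\int_{\mathcal C}H_{vv},\qquad\Phi(\hat J;\mathcal L_s\hat J)=0 .$$

Subtracting these,

$$2\int_{\mathcal C}H_{vv}=\big[\Phi(J;\mathcal L_sJ)-\Phi(\hat J;\mathcal L_sJ)\big]+\Phi\big(\hat J;\mathcal L_s(J-\hat J)\big).$$

The bracket is $O(\ell^{2n})$ by (12). By invariance under the flow of $s$, the last term equals

$$-\frac{d}{d\sigma}\Big|_{\sigma=0}\Phi\big(\hat J+\sigma\mathcal L_s\hat J;\,J-\hat J\big),$$

which is also $O(\ell^{2n})$ by (12). ∎

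Estimate (10) is an integrated counterpart of the entropy identities of [14,15].

**Lemma 4.** $(\mathrm I_n)$ implies $(\mathrm I_{n+1})$.

*Proof.* On $\mathcal H$ we have $R_{vv}=\ell H_{vv}$ and $R_{vA}=\ell H_{vA}$. So (4) and lem. 3 give

$$(\alpha+\mathcal L_s)\theta=|K|^2+\ell H_{vv}=O(\ell^{n+1}).\tag{13}$$

Thus $(\bar\kappa+\mathcal L_S)\theta^{(n)}=0$, and $\theta=O(\ell^{n+1})$ by (6).

Since $\theta=-D_As^A$, we have $\int_{\mathcal C}\theta=0$ and $\int_{\mathcal C}\mathcal L_s\theta=\int_{\mathcal C}\theta^2$. Integrating the first equality in (13) and using (10),

$$\int_{\mathcal C}|K|^2=\int_{\mathcal C}\big[(\alpha-\kappa)\theta+\theta^2-\ell H_{vv}\big]=O(\ell^{2n+1}).$$

Hence $K^{(n)}=0$. Equation (5) now becomes

$$D_A\alpha+\tfrac12\mathcal L_s\beta_A=O(\ell^{n+1}).\tag{14}$$

Because $\mathcal L_s\gamma=-2K=O(\ell^{n+1})$, the divergence commutes with $\mathcal L_s$ up to this order. So lem. 1 gives

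$$\Delta\alpha=-\tfrac12\mathcal L_s(D^A\beta_A)+O(\ell^{n+1})=O(\ell^{n+1}).$$

The coefficient $(\alpha-\kappa)^{(n)}$ is therefore harmonic with mean zero, and vanishes. Then (14) gives $\partial_v\beta=O(\ell^{n+1})$, and lem. 2 applies. ∎

Thus $(\mathrm I_n)$ holds for all $n$.

### 3.3 Rotational Killing fields

Let $\mathfrak g$ be the Lie algebra of KVFs of $(\mathcal C,\bar\gamma)$. It may be non-abelian.

**Lemma 5.** After an $\ell$-dependent diffeomorphism of $\mathcal C$, the coefficients $s^{(j)}$ are mutually commuting elements of $\mathfrak g$.

*Proof.* We first impose the slice condition $\bar D^A\gamma_{AB}=O(\ell^\infty)$ (compare [23] and lem. 4 of [1]). At order $j\ge1$, this requires the flow of a field $\ell^j\zeta$ with $\bar D^A(\mathcal L_\zeta\bar\gamma)_{AB}=-\bar D^A\gamma^{(j)}_{AB}$. The operator on the left is elliptic and self-adjoint with kernel $\mathfrak g$, and the right side is orthogonal to $\mathfrak g$. So $\zeta$ exists.

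We know that $\bar D^A(\mathcal L_s\gamma)_{AB}=O(\ell^\infty)$. Suppose that $s^{(i)}\in\mathfrak g$ for $i<j$. The Lie derivatives along these fields commute with $\bar D^A$, so they drop out by the slice condition. At order $j$ we are left with $\bar D^A(\mathcal L_{s^{(j)}}\bar\gamma)_{AB}=0$, and hence $s^{(j)}\in\mathfrak g$.

Flows of $\ell^iu$ with $u\in\mathfrak g$ preserve the slice condition. If every $s^{(j)}$ is central in $\mathfrak g$, we are done. Otherwise let $z=s^{(j)}$ be the first non-central coefficient. Since $\mathfrak g$ has an invariant inner product, $\mathfrak g=\ker\operatorname{ad}z\oplus\operatorname{im}\operatorname{ad}z$. The flow of $\ell^iu$ changes $s^{(i+j)}$ by $[u,z]$ and leaves lower coefficients unchanged. Taking $i=1,2,\dots$ in turn, we move all coefficients into the proper subalgebra $\ker\operatorname{ad}z$. We then repeat the argument inside that subalgebra. The dimension drops each time, so the process ends. Borel's lemma realizes the resulting series by a smooth family of diffeomorphisms. ∎

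Let $\mathbb T=\mathbb T^N$ be the closure of the group generated by the flows of the $s^{(j)}$, and let $\psi_1,\dots,\psi_N$ be $2\pi$-periodic generators. For each non-zero weight $\nu$ of $\mathbb T$, the formal series $\nu(s)=\sum_j\ell^j\nu(s^{(j)})$ is non-zero.

Let $F$ be the Taylor series of one of $\alpha_{[m]},\beta_{[m]},\gamma_{[m]}$. Since $\mathcal L_sF=0$, its Fourier components obey $\nu(s)F_\nu=0$. So $F_\nu=0$ for $\nu\ne0$, and $F$ is $\mathbb T$-invariant. Extending each $\psi_j$ as $\psi_j^A(x)\partial_A$, we have proved the following.

**Theorem 1.** Assume 1–4. There are GNCs depending smoothly on $\ell$ near $0$, a torus action on $\mathcal C$ with $\ell$-independent generators $\psi_j$, and smooth functions $\kappa(\ell),\Omega_j(\ell)$, such that on $\mathcal H$

$$\alpha=\kappa+O(\ell^\infty),\qquad t=k+\sum_j\Omega_j\psi_j+O(\ell^\infty),$$

and, for all $m\ge0$,

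$$\partial_r^m(\mathcal L_kg)_{\mu\nu}=O(\ell^\infty),\qquad\partial_r^m(\mathcal L_{\psi_j}g)_{\mu\nu}=O(\ell^\infty).$$

## 4 Existence of exact global Killing fields

Any vector field $\xi$ satisfies, with $h=\mathcal L_\xi g$,

$$\nabla_a\nabla_b\xi_c=R_{cba}{}^d\xi_d+\tfrac12(\nabla_ah_{bc}+\nabla_bh_{ac}-\nabla_ch_{ab}).\tag{15}$$

For given $h$, this is a linear ordinary differential equation for $(\xi,\nabla\xi)$ along any curve.

Fix a coordinate ball $B$ centred at a point $p$, and let $\mathcal V$ be the space of 1-jets of vector fields at $p$. For $w\in\mathcal V$, let $Y[w]$ be the vector field obtained by integrating (15), with $h=0$, along the coordinate rays from $p$. It is linear in $w$. If the metric is analytic, or jointly analytic in $(\ell,x)$, then so is $Y[w]$.

The radial equation determines Taylor coefficients recursively. Hence a formal power series solution of Killing's equation with 1-jet $w$ is the Taylor series of $Y[w]$. For an analytic metric it also follows that a local KVF can be continued along any path, and so extends uniquely to the simply connected $\mathcal E$ [16,3].

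Let $\mathfrak k_\ell$ be the space of KVFs of $g(\ell)$ on $\mathcal E$ that commute with $t$ and are tangent to $\mathcal H$. Let $\mathfrak n_\ell\subset\mathfrak k_\ell$ be the subspace of those normal to $\mathcal H$.

**Lemma 6.** The fields in $\mathfrak k_\ell$ are complete. They generate a Lie group $\mathcal G$ whose quotient by the flow of $t$ is compact. Each $Y\in\mathfrak k_\ell$ can be written as $Y=at+\sum_jb_j\psi_j$, with commuting $2\pi$-periodic $\psi_j\in\mathfrak k_\ell$.

*Proof.* The field $Y$ projects to the orbit space of $t$ and is tangent to its boundary. In the asymptotic end the projection is a KVF of the Riemannian orbit metric. Its integral curves have constant speed there and cannot reach infinity in finite time. So the projection is complete, and hence so is $Y$.

Conversely, a complete KVF on $\mathcal D$ extends to $\mathcal H$ by (15), and completeness makes it tangent to $\mathcal H$. Thus $\mathfrak k_\ell$ is the Lie algebra of the identity component $\mathcal G$ of the group of isometries of $\mathcal D$ that preserve $t$.

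Since $g(t,t)\ge0$ on $\mathcal H$ and $g(t,t)\to-1$ at infinity, the level set $g(t,t)=-\frac12$ is a non-empty subset of $\mathcal D$ that is compact modulo the flow of $t$. The orthonormal frames over it with first vector $\sqrt2\,t$ form a $\mathcal G$-invariant set, which is again compact modulo this flow. The orbit of a frame is a closed embedded copy of $\mathcal G$ ([24], thms. I.3.2 and I.5.1). This proves compactness of the quotient.

The closure of the group generated by $t$ and $Y$ is connected and abelian, and contains the flow of $t$ as a closed cocompact subgroup. It is therefore $\mathbb R\times\mathbb T^N$. ∎

From now on the family is analytic and $p\in\mathcal H$. A *formal element* of $\mathfrak k$ or $\mathfrak n$ is a power series in $(\ell,x)$ at $(0,p)$ that satisfies the defining equations of that space as a formal series.

**Lemma 7.** (a) If $\mathfrak k$ has $q$ formal elements that are linearly independent at $\ell=0$, then $\dim\mathfrak k_\ell\ge q$ for every $\ell\in P$.

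(b) Suppose that $\mathfrak n$ has a formal element that is non-zero at $\ell=0$, and that $\dim\mathfrak n_0=1$. Then there is a family $0\ne Y(\ell)\in\mathfrak n_\ell$, jointly analytic on $P\times\mathcal E$. Its Taylor series is the given formal element times an invertible series $c(\ell)$.

*Proof.* Choose the coordinates so that $\mathcal H\cap B$ lies in a hyperplane. By analyticity, $Y[w]$ satisfies the defining equations if and only if it does so to infinite order at $p$. In that case its extension to $\mathcal E$ satisfies them too. So each of the two spaces is the kernel of a linear system

$$M(\ell)w=0,\qquad w\in\mathcal V,$$

with countably many rows, whose entries are analytic functions on $P$.

The 1-jets of the formal elements are $q$ independent solutions over the field of formal Laurent series in $\ell$. Every minor of $M$ of size $\dim\mathcal V-q+1$ therefore has zero Taylor series at $\ell=0$. These minors are analytic, so they vanish on $P$. This proves (a).

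For (b), choose $\dim\mathcal V-1$ rows that are independent at $\ell=0$, and let $w(\ell)$ be their vector of cofactors. It is analytic and non-zero at $\ell=0$. Every row annihilates it, because the minors of size $\dim\mathcal V$ vanish. Near each of its isolated zeros $\ell_0$ we can divide it by the highest possible power of $\ell-\ell_0$. So, with suitable signs, $w/|w|$ extends to an analytic unit vector on $P$, for any Euclidean norm on $\mathcal V$. Integrating (15) gives $Y(\ell)$. The last assertion holds because the kernel over formal Laurent series is one-dimensional. ∎

We now construct $\chi$ in four steps.

*Existence.* By thm. 1, the Taylor series of $k$ is a formal element of $\mathfrak n$. At $\ell=0$ it defines a KVF $\bar\chi\in\mathfrak n_0$. Both $\bar\chi$ and $\bar k$ satisfy (15) without source along $\mathcal H$, so they agree on all of $\mathcal H$.

Any $Y\in\mathfrak n_0$ equals $f\bar k$ on $\mathcal H$, with $f$ invariant under $t$. After adding a multiple of $\bar\chi$ we have $f>0$. The surface gravity of $Y$ is $(\bar\kappa-\mathcal L_S)f$, and it is constant by the zeroth law of Einstein gravity [17]. By (6), $f$ is constant. A KVF that vanishes on a hypersurface is zero, so $\dim\mathfrak n_0=1$. Lem. 7(b) now provides $Y(\ell)$.

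*Absence of zeros.* Consider the set of $\ell$ for which $Y(\ell)$ has no zero on $\mathcal H$. It contains $0$. It is open, because $Y$ is $t$-invariant and cuts are compact.

At a limit point of this set we can write $Y=fk$ on $\mathcal H$, where $f$ does not change sign. A zero of $f$ would be an extremum, so there $\nabla_XY=0$ for all $X$ tangent to $\mathcal H$. Since $\nabla_aY_b$ is antisymmetric, the whole 1-jet of $Y$ would vanish, and (15) would give $Y=0$. So the set is also closed, and it equals $P$.

*Zeroth law.* The surface gravity of $Y$ is now an analytic function on $P\times\mathcal H$. By thm. 1, its Taylor series at $(0,p)$ is $c(\ell)\kappa(\ell)$, which is independent of $x$. It is therefore constant on $\mathcal H$ for each $\ell$.

*Normalization.* Write $Y=at+\sum_jb_j\psi_j$ as in lem. 6. Define a volume form $\mu$ on $\mathcal H$ by $\epsilon=Y^\flat\wedge\mu$. It is invariant under $t$ and the $\psi_j$, and it is exact because $\mathcal H\cong\mathbb R\times\mathcal C$. Integrate $\mu$ over the closed cycle swept out by $\mathcal C$ in one period of $\psi_j$. This gives $\int_{\mathcal C}\psi_j\cdot\mu=0$, so

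$$a(\ell)=\frac{\int_{\mathcal C}Y\cdot\mu}{\int_{\mathcal C}t\cdot\mu}.$$

Both integrals are non-zero, since $Y$ and $t$ are transverse to $\mathcal C$. Both are analytic in $\ell$, since the cut can be held fixed locally in $\ell$. Set $\chi=Y/a$.

By (15), $Y=ck$ holds along all of $\mathcal H$ as a series in $\ell$ and $r$. Using the cut of thm. 1 and $t=k+s$, we see that $a$ has Taylor series $c$. We have proved our main result.

**Theorem 2.** Assume 1–4, and let the family be analytic. Then for **every** $\ell\in P$ the metric $g_{ab}(\ell)$ has an exact KVF $\chi^a(\ell)$ on $\mathcal D\cup\mathcal H$ with the following properties.

1. It commutes with $t^a$, is normal to $\mathcal H$, and vanishes nowhere on $\mathcal H$. Its surface gravity is constant on $\mathcal H$.
2. Equation (1) holds with exact KVFs $\psi_j^a$ that commute with each other and with $t^a$ and have $2\pi$-periodic flows. Their number $N$ may depend on $\ell$, and $N\ge1$ unless $t^a$ is normal to $\mathcal H$.
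3. It is jointly analytic in $(\ell,x)$. Its Taylor series along $\mathcal H$ at $\ell=0$ is that of the field $k$ in thm. 1.

**Remarks.** 1) Item 3 gives the convergence of the series for $\chi^a$, which was raised in remark 2 after thm. 3 of [1].

2) Non-degeneracy is needed only at $\ell=0$. Other members of the family may be extremal.

3) Averaging $v$ over the torus gives a foliation of $\mathcal H$ by cuts to which all the $\psi_j$ are tangent, as in [1].

## 5 Non-analytic case

An EFT expansion need not converge, so it is useful to have a global result for smooth families. We assume 1–4 and a condition on the Einstein solution alone.

**(B)** The metric $\bar g$ and the hypersurface $\mathcal H$ are analytic in a neighbourhood of $\mathcal E$. At each point of $\mathcal D$, some element of $\mathfrak k_0$ is timelike.

Ergoregions are allowed. The condition holds for all non-extremal Kerr and Myers–Perry black holes. In these, the gradient of the Boyer–Lindquist time is timelike on $\mathcal D$, and is at each point a combination of $t$ and the rotational KVFs.

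By the discussion of (15), the fields $k,\psi_j$ of thm. 1 at $\ell=0$ agree to infinite order along $\mathcal H$ with elements $\bar\chi,\bar\psi_j$ of $\mathfrak k_0$. Their commutators are KVFs that vanish on $\mathcal H$, and so are zero. The time $2\pi$ flow of $\bar\psi_j$ is an isometry fixing $\mathcal H$ pointwise, and so is the identity. Thus $\mathbb T$ acts on $(\mathcal E,\bar g)$ by isometries, and $\bar t-\bar\chi$ lies in its Lie algebra. We write $\langle\cdot\rangle$ for the average over $\mathbb T$.

**Proposition 1.** Assume 1–4 and (B). Let $h_{ab}$ be a smooth $\bar t$-invariant solution of the linearized Einstein equation on $(\mathcal E,\bar g)$ that is flat on $\mathcal H$. Then $h=\mathcal L_\xi\bar g$ for a smooth $\bar t$-invariant vector field $\xi$ that is flat on $\mathcal H$.

The proof is in app. B. No decay of $h$ at infinity is assumed. (Decaying stationary perturbations of Kerr are classified in [25].)

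A *formal diffeomorphism* is a product of operators $\exp(\ell^j\mathcal L_{\zeta_j})$, $j\ge1$, with each $\zeta_j$ tangent to $\mathcal H$. It acts on Taylor series in $\ell$ and preserves (2).

We first make $t$ independent of $\ell$. Let $\Psi_\ell(\tau,r,x)$ be the image of the point with GNCs $(0,r,x)$ under the time $\tau$ flow of $t(\ell)$. Then $\Psi_\ell^*t=\partial_\tau$. The metric $\Psi_\ell^*g$ is given by (3), with the coefficients evaluated at $v=0$, with $dv$ replaced by $d\tau$, and with $dx^A$ replaced by $dx^A+s^Ad\tau$. By thm. 1 it is $\mathbb T$-invariant to infinite order in $\ell$ and $r$.

The Taylor series of $\Psi_\ell\circ\Psi_0^{-1}$ is a formal diffeomorphism of a $\bar t$-invariant collar of $\mathcal H$. Cut off its generators in $r$ and apply it. Then the $t^{(j)}$, $j\ge1$, vanish on a smaller invariant collar. Remove them elsewhere, order by order, by solving $\mathcal L_{\bar t}\zeta_j=t^{(j)}$ with zero data on a global section of the orbits. These $\zeta_j$ vanish on the smaller collar.

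Now $t=\bar t$, and every $g^{(n)}$ is $t$-invariant and is $\mathbb T$-invariant to infinite order on $\mathcal H$. Suppose that $g^{(j)}$ is $\mathbb T$-invariant on all of $\mathcal E$ for $j<n$. At order $\ell^n$, equation (2) equates the linearized Einstein tensor of $g^{(n)}$ to a covariant expression in the lower coefficients. That expression is $\mathbb T$-invariant. Hence

$$h=g^{(n)}-\langle g^{(n)}\rangle\tag{16}$$

satisfies the hypotheses of prop. 1. Applying $\exp(-\ell^n\mathcal L_\xi)$ makes $g^{(n)}$ invariant. It does not change $t$, the lower coefficients, or any derivative on $\mathcal H$. This closes the induction.

**Theorem 3.** Assume 1–4 and (B). After a formal diffeomorphism, $t^a$ is independent of $\ell$, and every coefficient $g^{(n)}_{ab}$ is invariant under $t^a$ and $\mathbb T^N$ on all of $\mathcal D\cup\mathcal H$. To all orders in $\ell$, the field $\chi=t-\sum_j\Omega_j(\ell)\bar\psi_j$ is a KVF normal to $\mathcal H$ with constant surface gravity.

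**Remark.** In $d=4$, the preprints [8,9] identify a smooth non-degenerate rotating vacuum black hole with Kerr, under their respective regularity hypotheses. Wherever those results apply, (B) is automatic and thm. 3 needs no analyticity assumption at all.

## 6 Degenerate case

We now drop assumption 4 and consider an analytic family satisfying 1–3. We assume that the Einstein solution is rotating and rigid.

**(R)** At $\ell=0$, equation (1) holds on $\mathcal E$, with KVFs in $\mathfrak k_0$ and with $S:=\sum_j\Omega_j\psi_j\ne0$.

For rotating degenerate horizons this is proved in [6]. It holds there always in $d=4$, and under a Diophantine condition in $d>4$.

In this section $\mathbb T=\mathbb T^N$ is the closure of the flow of $S$. Averaging $v$ over $\mathbb T$ gives GNCs for $\bar g$ in which $k=\bar\chi$, and in which $\bar\alpha=\bar\kappa$ is constant on $\mathcal H$, possibly zero. We use these coordinates, and make $t$ independent of $\ell$ by means of $\Psi_\ell$, as in sec. 5. Tensors are regarded as formal series in $\ell$ and $r$, with smooth $t$-invariant coefficients on $\mathcal H$.

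Suppose that $g^{(j)}$ is $\mathbb T$-invariant for $j<n$, and define $h$ by (16). It solves the linearized Einstein equation. Also $h_{vv}=0$ on $\mathcal H$, because the condition that $\mathcal H$ be null expresses $g^{(n)}_{vv}$ in terms of lower coefficients.

**Lemma 8.** $h=\mathcal L_\xi\bar g$ for a $t$-invariant series $\xi$ tangent to $\mathcal H$.

*Proof.* The argument uses the positivity of the horizon flux of canonical energy [26].

*The flux vanishes.* Let $\Phi_E$ and $\Phi_{\rm tot}$ be the functionals of sec. 2.3 for the Lagrangians $R$ and $R+\ell L$. On $t$-invariant fields they are integrals over the space of $t$-orbits in $\mathcal H$, so they are $\mathbb T$-invariant. Let $b(h_1,h_2)$ be the derivative of $\Phi_E(\,\cdot\,;h_2)$ at $\bar g$ in the direction $h_1$. The symplectic flux is $W(h_1,h_2)=b(h_1,h_2)-b(h_2,h_1)$.

By (8) and the field equation, $\Phi_{\rm tot}(g;\mathcal L_Sg)=0$. By $\mathbb T$-invariance, $\Phi_{\rm tot}(\langle g\rangle;\mathcal L_Sg)=0$. The difference of these two expressions is $\ell^{2n}b(h,\mathcal L_Sh)+O(\ell^{2n+1})$. Invariance also gives $b(\mathcal L_Sh,h)=-b(h,\mathcal L_Sh)$. Hence $W(h,\mathcal L_Sh)=0$.

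Decompose $h=\sum_\nu h_\nu$ into real Fourier sectors, labelled by pairs $\pm\nu$ of non-zero weights of $\mathbb T$. Different sectors are orthogonal for $W$, so

$$\sum_\nu W(h_\nu,\mathcal L_Sh_\nu)=0.\tag{17}$$

*Each sector is pure gauge.* The flow of $S$ is dense in $\mathbb T$, so $\nu(S)\neq0$. Therefore $\partial_v+c=c-\mathcal L_S$ is invertible on each sector, for every real $c$.

We change the gauge of $h_\nu$ by a vector field $\xi$ in the same sector, tangent to $\mathcal H$. On $\mathcal H$ we have $(\mathcal L_\xi\bar g)_{vA}=\bar\gamma_{AB}\partial_v\xi^B$, so $\xi^A$ removes the $vA$ components there. The $r$-derivatives of $\xi$ are then fixed recursively so as to remove the $r\mu$ components. This makes $h_\nu$ a variation $(\delta\alpha,\delta\beta,\delta\gamma)$ of (3). Finally, $\xi^v|_{\mathcal H}$ shifts $\delta\alpha|_{\mathcal H}$ by $\partial_v(\partial_v+\bar\kappa)\xi^v$, and we use it to set $\delta\alpha|_{\mathcal H}=0$. A gauge transformation changes the symplectic current by the exterior derivative of a $t$-invariant form [22], so $W$ is unchanged.

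The linearization of (4) is $(\bar\kappa-\partial_v)\delta\theta=0$. So $\delta\theta=0$, and then $\bar\gamma^{AB}\delta\gamma_{AB}=0$ on $\mathcal H$. The Einstein symplectic potential is dual to $\nabla^b\delta g_{ab}-g^{bc}\nabla_a\delta g_{bc}$. For variations of (3) it gives

$$\Phi_E=-\int_{\mathcal C}\big(2\delta\alpha+2\delta\theta+K^{AB}\delta\gamma_{AB}\big).$$

Take the antisymmetrized variation, use $\mathcal L_S\delta\gamma=-2\delta K$, and integrate by parts once. The result is

$$W(h_\nu,\mathcal L_Sh_\nu)=4\int_{\mathcal C}|\delta K|^2 .$$

By (17), $\delta K=0$ in every sector. So $\delta\gamma=0$ on $\mathcal H$, and then $\delta\beta=0$ on $\mathcal H$ by (5). The linearizations of (A1)–(A3) now show, by induction on $m$, that all higher coefficients vanish. Thus each $h_\nu$ is pure gauge.

*The sum is pure gauge.* Write the partial sums of $h$ as $\mathcal L_{\xi_i}\bar g$, and let $w_i$ be the 1-jet of $\xi_i$ at $p\in\mathcal C$. Let $\mathcal N$ be the space of $t$-invariant series that are tangent to $\mathcal H$ and solve Killing's equation. Subtracting elements of $\mathcal N$, we take each $w_i$ orthogonal to the 1-jets of $\mathcal N$.

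By (15) and its derivatives, a sequence $\xi_i$ converges with all derivatives on $\mathcal C$ whenever $w_i$ and $\mathcal L_{\xi_i}\bar g$ converge. If the $w_i$ were unbounded, a subsequence of $\xi_i/|w_i|$ would converge to an element of $\mathcal N$ whose 1-jet is a unit vector orthogonal to the 1-jets of $\mathcal N$. This is impossible. So a subsequence of the $\xi_i$ converges, and its limit is $\xi$. ∎

By induction, a formal diffeomorphism makes $g$ invariant under $\mathbb T$ to all orders in $\ell$ and $r$. Undoing it, we obtain $N+1$ formal elements of $\mathfrak k$ that are independent at $\ell=0$. Lems. 7(a) and 6 give the following.

**Theorem 4.** Let an analytic family satisfy 1–3 and (R). The horizon may be degenerate. Then for every $\ell\in P$, the metric $g_{ab}(\ell)$ has at least $N+1\ge2$ independent KVFs on $\mathcal D\cup\mathcal H$ that commute with $t^a$. In particular it has a non-trivial $U(1)$ group of isometries commuting with $t^a$.

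## 7 Conclusions

The genericity assumption of [1] is unnecessary, and under the remaining hypotheses the rigidity theorem holds exactly along the whole family. For the order-by-order theorem, analyticity of the corrections can be replaced by condition (B) on the Einstein solution.

Some questions remain. Thm. 4 establishes axisymmetry, but does not show that $\mathcal H$ is a Killing horizon for $\ell\ne0$. Its regularity hypothesis is also a real restriction, since higher derivative terms can make extremal horizons singular [27]. We do not know whether the timelike condition in (B) holds for every vacuum black hole in $d>4$. Finally, we have not treated matter fields, or solutions that are not connected to one of Einstein gravity.

## Appendix A. Ricci tensor in GNCs

The full expressions are in app. A of [4], reproduced in [1]. Apart from (4) and (5), we need only the terms with the most $r$-derivatives. These are $-\partial_v\partial_r\gamma_{AB}-\partial_r(r\alpha\,\partial_r\gamma_{AB})$ in $R_{AB}$, together with terms bilinear in $\partial_v\gamma$ and $\partial_r\gamma$. In $R_{vr}$ and $R_{rA}$ they are $-\partial_r^2(r\alpha)$ and $-\frac12\partial_r^2(r\beta_A)$. For $m\ge0$, at $r=0$,

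$$\partial_r^mR_{AB}=-\big(\partial_v+(m+1)\alpha\big)\gamma_{[m+1]AB}+(K*\gamma_{[m+1]})_{AB}+\dots,\tag{A1}$$

$$\partial_r^mR_{vr}=-(m+2)\,\alpha_{[m+1]}+\dots,\tag{A2}$$

$$\partial_r^mR_{rA}=-\tfrac12(m+2)\,\beta_{[m+1]A}+\dots.\tag{A3}$$

Here $*$ denotes a bilinear contraction formed with $\gamma$. In (A1), the omitted terms depend only on $\alpha_{[j]},\beta_{[j]},\gamma_{[j]}$ with $j\le m$, and on their derivatives along $\mathcal H$. In (A2) and (A3) they may also depend on $\gamma_{[m+1]}$ and its derivatives along $\mathcal H$.

## Appendix B. Proof of proposition 1

We drop the bars. We use Holmgren's theorem [28]: a smooth solution of a determined linear system with analytic coefficients, whose Cauchy data vanish on an analytic non-characteristic hypersurface, vanishes near that hypersurface. As in [7], the continuation starts from a bifurcation surface.

**Lemma 9.** Let $g$ be an analytic vacuum metric, and let $\Sigma$ be an analytic timelike hypersurface through $q$. Let $h$ be a smooth solution of $\delta R_{ab}=0$ that vanishes on one side of $\Sigma$. Then $h=\mathcal L_\xi g$ near $q$, where $\xi$ is smooth and vanishes on that side.

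*Proof.* Use Gaussian normal coordinates, $g=d\rho^2+g_{ij}dy^idy^j$, with $h=0$ for $\rho\le0$. Solve

$$2\partial_\rho\xi^\rho=h_{\rho\rho},\qquad g_{ij}\partial_\rho\xi^j+\partial_i\xi^\rho=h_{\rho i},$$

with $\xi=0$ at $\rho=0$. Then $\xi=0$ for $\rho\le0$, and $h'=h-\mathcal L_\xi g$ has only $ij$ components. The equation $\delta R_{ij}=0$ expresses $\partial_\rho^2h'_{ij}$ through terms of order at most two that contain at most one $\rho$-derivative. Holmgren's theorem gives $h'=0$. ∎

Let $Z\subset\mathcal E$ be the set of points near which $h$ has the form $\mathcal L_\xi g$. It is open and $t$-invariant. Two local solutions $\xi$ differ by a local KVF, and local KVFs extend to $\mathcal E$. So a local solution can be continued along any path in $Z$, and extends over any simply connected domain in $Z$.

*Step 1: $\mathcal H\subset Z$.* Take a small analytic piece of a cross section through a given generator. Use the flow of $\chi$ to construct GNCs with $\partial_v=\chi$. The coefficients of $g$ are analytic and independent of $v$, so (7) is an analytic vacuum metric near $U=V=0$.

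Since $h$ is $t$-invariant, its translates under $\chi$ are translates under the compact group $\mathbb T$. So every derivative of $h_{\mu\nu}$ is $O(r^m)$ for all $m$, uniformly in $v\in\mathbb R$. Passing to the coordinates $(U,V,x)$ costs only finitely many powers of $1/V$ for each derivative, while $r=\kappa UV$. Hence the extension of $h$ by zero outside the quadrant $U,V>0$ is smooth and solves the linearized equation.

This extension vanishes for $U+V\le0$, and the hypersurface $U+V=0$ is timelike at $U=V=0$. Lem. 9 gives $h=\mathcal L_\xi g$ near such a point. Outside the quadrant, $\xi$ is a KVF that vanishes on an open set, so it vanishes there entirely. In particular, $\xi$ is flat on $\mathcal H$.

Thus $Z$ contains all sufficiently early points on a neighbourhood of the given generator. The space of generators is compact, so $Z$ contains a whole cut. By $t$-invariance, it contains $\mathcal H$.

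*Step 2: $Z=\mathcal E$.* Let $F=\mathcal E\setminus Z$, and let $F'=\mathcal G\cdot F$, with $\mathcal G$ as in lem. 6. The set $F'$ is closed, because $F$ is $t$-invariant and $\mathcal G$ is compact modulo the flow of $t$. It is disjoint from $\mathcal H$ by step 1.

Suppose that $F'$ is not empty. Then there is an analytic coordinate ball $B\subset\mathcal D\setminus F'$ whose boundary touches $F'$ at a point $q$. After applying an element of $\mathcal G$, we may assume that $q\in F$. The $\mathcal G$-orbit of $q$ does not enter $B$, so every element of $\mathfrak k_0$ is tangent to $\partial B$ at $q$. By (B), $\partial B$ is timelike at $q$.

On $B$ we have $h=\mathcal L_\xi g$. Integrating (15) along rays extends $\xi$ smoothly to a slightly larger ball. Lem. 9, applied to $h-\mathcal L_\xi g$, now shows that $q\in Z$. This is a contradiction.

*Step 3.* Since $\mathcal E$ is simply connected, a local solution from step 1 extends to a global solution $\xi$. The source in (15) is flat on $\mathcal H$, and $\xi$ is flat at one point of $\mathcal H$. So $\xi$ is flat on all of $\mathcal H$. Finally, $[t,\xi]$ is a KVF that is flat on $\mathcal H$, and therefore vanishes. ∎
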